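\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=27mm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{definition}{\bf Definition}[section]
\newtheorem{proposition}{\bf Proposition}[section]
\newtheorem{remark}{\bf Remark}[section]
\def\Proof{\noindent{\it Proof.}\quad}
\def\Qed{\hfill$\Box$\vskip 3mm}
\def\Ai{{\rm Ai}}
\def\Din{D_{\rm in}}

\begin{document}

\title{Nonuniqueness and Instability of Smooth Transonic Flows\\ in De Laval Nozzles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper shows that the direct problem of the de Laval nozzle is not well posed in general
for the two-dimensional steady Euler system. For every $N$ we construct an open set of nozzles
with a single throat, each of which carries at least $N$ smooth transonic flows of Meyer type with the
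same inflow conditions and with different mass fluxes. Thus the shape of a nozzle need not
determine its choked discharge. We also construct flows of Meyer type which are destroyed by
arbitrarily $C^\infty$ small changes of the walls. Both results hold for irrotational flows in slightly
bent nozzles, and for flows with arbitrarily small vorticity in symmetric nozzles.
The cause is a train of stationary waves in front of the throat, which is governed by a forced
Korteweg--de Vries equation. The proof rests on a uniform estimate, without loss of derivatives,
for a system of mixed type linearized at a flow whose acceleration changes sign.
\\[6pt]
{\sl 2020 MR Subject Classification:} 76H05 35M32 35Q31 35A02
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the direct problem of the de Laval nozzle for the two-dimensional steady
isentropic Euler system
\begin{align}\label{euler}
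{\rm div}(\rho u)=0,\qquad {\rm div}(\rho u\otimes u)+\nabla P=0,\qquad P=\rho^\gamma/\gamma,\quad\gamma>1.
\end{align}
The walls and the stagnation state of the gas are given, and one asks for a smooth flow which enters
subsonically and leaves supersonically. The mass flux is one of the unknowns. In the hydraulic
approximation it is fixed by the area of the throat (\cite{CF}), which is why choked nozzles are used
to meter gas. We show that for \eqref{euler} the nozzle may determine neither the flow nor its mass flux.

Two patterns of smooth transonic flow are classically distinguished. Flows of Taylor type have supersonic
pockets on the walls. Like the flows past a profile studied by Morawetz \cite{Mor}, they do not survive small
changes of the boundary. Flows of Meyer type have a sonic curve which crosses the nozzle, and they
are expected to be determined by the nozzle and to depend stably on it (\cite{Bers}). The study of their
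existence and uniqueness goes back to Frankl \cite{Fr1,Fr2}; see also \cite{Vel}.
Kuz'min \cite{Kuz} obtained existence and uniqueness for perturbations of accelerating flows.
Wang and Xin \cite{WX} constructed a unique flow with a straight sonic curve near a sufficiently flat throat.
They also proved that a flow with a nonexceptional sonic point, that is, a point where the velocity is not
normal to the sonic curve, is unstable under $C^1$ small changes of the wall. They left open whether
instability occurs in $C^2$ or in smoother classes (\cite[\S 2.7]{WX}).
More recently, accelerating flows were shown to be locally unique and structurally stable by
Weng and Xin \cite{WengXin1,WengXin2} for a quasi two-dimensional model and for flows driven by a force,
and by Bae, Duan and Xie \cite{BDX} for the Euler--Poisson system. For spiral flows in an annulus we refer to
\cite{WXY,WY}; in \cite{WY} stability is shown to fail for certain oblique exit conditions.
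Several solutions in one nozzle are known when a shock is present (\cite{FX}).
We know of no earlier example of two smooth flows of Meyer type with the same data, or of one which is
unstable under smooth changes of the walls.

We obtain both phenomena. For any $N$, there is an open set of de Laval nozzles each of which carries
$N$ smooth flows of Meyer type with different mass fluxes (Theorem \ref{thm1}). Moreover, there is a flow of Meyer type
such that, after an arbitrarily small smooth widening of the divergent part and with the inflow conditions
unchanged, no classical flow is uniformly close to it (Theorem \ref{thm2}). So the instability asked about
in \cite{WX} does occur for some flows, even in $C^\infty$. The flows can be taken irrotational if the
nozzle is slightly bent, and the nozzle can be taken symmetric if a small vorticity is allowed.

The mechanism is the following. Bending or vorticity makes the Mach number vary across the nozzle,
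so that subsonic and supersonic layers run side by side. Such a stream chokes when its
layers balance on average, as in the compound flows of Bernstein, Heiser and Hevenor \cite{BHH}.
Near this balance long stationary waves appear, and we find that their amplitude obeys
\begin{align}\label{kdv0}
U''=U^2-G(X)-\lambda,
\end{align}
where $G$ measures the width and $\lambda$ the deficit of the mass flux. This is the steady forced
Korteweg--de Vries equation, familiar from transcritical flow over topography (\cite{GS}).
The solutions we use resemble the hydraulic falls with trapped waves computed by Dias and
Vanden-Broeck \cite{DV}. A wave is created in the convergent part and passes through a long
section of almost constant width. Its wavelength depends on $\lambda$, so its phase at the throat turns
many times as $\lambda$ varies slightly. The choking condition is then met many times.

The main difficulty is to pass from \eqref{kdv0} to exact solutions of \eqref{euler}. The energy method of
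\cite{Kuz,WengXin1} needs positive acceleration, whereas the acceleration of our flows changes sign with the wave.
Besides, the supersonic layer supports infinitely many short stationary waves which \eqref{kdv0} does not see.
We use that method only far from the throat. Near the throat, three integral identities show that every solution of
the linearized system is, up to a small error, a slowly varying function of one variable.
This function satisfies the linearization of \eqref{kdv0} in the limit, and square integrability
supplies its radiation condition. Since the direct problem itself degenerates, we prescribe the mass flux
and treat the amplitude of a bump on the walls as an unknown.

In $\S\,2$ we formulate the problem and state the main results. The solutions of \eqref{kdv0} and the
approximate flows are constructed in $\S\,3$. The linearized problem is solved in $\S\,4$,
and the theorems are proved in $\S\,5$.

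\section{Formulation of the transonic flow problem and main results}

In this section the problem is posed in the physical plane, and then rewritten as a symmetric system on a rectangle.

\subsection{Formulation in the physical plane}

A nozzle with center line $f$ and width $d>0$ is the domain
$$
\Omega=\{(x_1,x_2):l_-<x_1<l_+,\ |x_2-f(x_1)|<d(x_1)/2\}.
$$
Let $\mathscr N$ be the set of such pairs $(f,d)\in C^\infty([l_-,l_+])^2$ whose derivatives of odd order vanish at
$l_-$, with the $C^\infty$ topology. This restriction makes the walls compatible with a straight inlet.
We call $(f,d)\in\mathscr N$ a {\it de Laval nozzle} if, for some $l_0\in(l_-,l_+)$,
\begin{align}\label{laval}
d''(l_-)<0,\qquad d'<0\ \mbox{ in }(l_-,l_0),\qquad d''(l_0)>0,\qquad d'>0\ \mbox{ in }(l_0,l_+].
\end{align}
These nozzles form an open subset of $\mathscr N$.

A {\it flow} is a solution $(\rho,u)\in C^1(\overline\Omega)$ of \eqref{euler} with $\rho>0$ and $u_1>0$
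which is tangent to the walls. Its stream function $\psi$, with $\nabla\psi=(-\rho u_2,\rho u_1)$, is $0$ on the
lower wall and equals the mass flux $m$ on the upper wall. With $q=|u|$, the inflow conditions are
\begin{align}\label{inflow}
u_2=0,\qquad \frac{q^2}2+\frac{\rho^{\gamma-1}}{\gamma-1}=\mathscr B\Big(\frac\psi m\Big)
\qquad\mbox{on }x_1=l_-,
\end{align}
where $\mathscr B$ is a given function on $[0,1]$. The number $m$ is free, and nothing is prescribed at the outlet.
The second relation in \eqref{inflow} holds throughout $\Omega$, and the vorticity is
$-\rho\mathscr B'(\psi/m)/m$. For $\mathscr B\equiv1/(\gamma-1)$ one gets the potential flows of \cite{WX}, with the
velocity normal to the inlet.

\begin{definition}
A flow is of Meyer type if its sonic points form one regular arc which joins the two walls and meets
neither the inlet nor the outlet, and the flow is subsonic on the inlet side and supersonic on the outlet side of this arc.
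\end{definition}

\subsection{Formulation in the Lagrangian plane}

In the coordinates $(x_1,\psi)$, the system \eqref{euler} is equivalent to the Bernoulli law together with
\begin{align}\label{lag}
\partial_{x_1}\Big(\frac1{\rho u_1}\Big)-\partial_\psi\Big(\frac{u_2}{u_1}\Big)=0,\qquad
\partial_{x_1}u_2+\partial_\psi P=0.
\end{align}
Two cases will be treated simultaneously:
$$
\mbox{(I)}\quad\kappa=\sqrt{60},\ \ \sigma(y)=0;\qquad\qquad
\mbox{(II)}\quad\kappa=0,\ \ \sigma(y)=2\pi\cos2\pi y.
$$
For $0\le y\le1$ set
$$
\omega=\sigma+\kappa\Big(y-\frac12\Big),\quad\omega_1=\int_0^y\omega,\quad
\omega_2=\int_0^y\omega_1,\quad\omega_3=\int_0^y\Big(\omega\omega_2+\frac12\Big).
$$
In both cases the zeros of $\omega$ are simple and lie in $(0,1)$, and
\begin{align}\label{omega}
\int_0^1\omega\omega_2\,dy=-\int_0^1\omega_1^2\,dy=-\frac12,\qquad\omega_1=\omega_3=0\ \mbox{ at }y=0,1.
\end{align}

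Let $c_*=(2/(\gamma+1))^{1/2}$, $\rho_*=c_*^{2/(\gamma-1)}$ and $P_*=\rho_*^\gamma/\gamma$.
For a small $\tau>0$ we use the transonic scaling
$$
x=\tau^{-1/2}x_1,\quad y=\psi/m,\qquad(x,y)\in D=(x_-,x_+)\times(0,1),\quad x_-<0<x_+,
$$
and take data of the form
\begin{align}\label{data}
\mathscr B=\frac1{\gamma-1}+\frac{\tau c_*^2}2\sigma(y),\quad
f=\frac{\tau^2}{\gamma+1}\Big(\frac\kappa2(x-x_-)^2+\tilde f(x)\Big),\quad
d=1+\frac{\tau^2h(x)}{\gamma+1}.
\end{align}
Let $j(y)$ be the sonic value of $\rho q$ for the Bernoulli constant $\mathscr B(y)$.
With a second small parameter $\mu>0$, the unknowns $v=(v_1,v_2)$ and $\lambda$ are defined by
\begin{gather}
P=P_*-\frac{\tau\rho_*c_*^2}{\gamma+1}\Big(v_1+\kappa\Big(y-\frac12\Big)\Big),\qquad
\frac{u_2}{u_1}=\frac{\tau^{3/2}}{\gamma+1}\big(v_2+\kappa(x-x_-)\big),\nonumber\\
\label{mass}
m\int_0^1\frac{dy}{j(y)}=1-\frac{\tau^2}{2(\gamma+1)}\Big(\int_0^1\omega^2dy+\mu^4\lambda\Big).
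\end{gather}
By the Bernoulli law, the following are functions of $(x,y,v)$ for given $\tau$, $\mu$ and $\lambda$:
$$
Q_1=\frac{(\gamma+1)m}{\tau^2}\Big(\frac1{\rho u_1}-\frac1j\Big),\qquad
Q_2=\frac{(\gamma+1)mu_2}{\tau^{3/2}\rho_*c_*^2}-\kappa(x-x_-),\qquad S=\frac{q^2}{\rho^{\gamma-1}}-1.
$$
With $J(a_1,a_2)=(a_2,a_1)$, the problem becomes
\begin{align}
\label{p1}&\partial_x\big(Q(x,y,v)\big)-Jv_y=0,&&(x,y)\in D,\\
\label{p2}&v_2=\tilde f'(x)+(y-\tfrac12)h'(x),&&y=0,1,\\
\label{p3}&v_2=0,&&x=x_-,\\
\label{p4}&\int_0^1Q_1dy=h(0)+\frac12\int_0^1\omega^2dy+\frac12\mu^4\lambda,&&x=0.
\end{align}
Here \eqref{p4} says that $m\int_0^1(\rho u_1)^{-1}dy=d$ at $x_1=0$. By \eqref{p1} and \eqref{p2} this then holds
for all $x_1$. Hence a $C^r$ solution of \eqref{p1}--\eqref{p4} gives a $C^r$ flow in $\Omega$ satisfying \eqref{inflow},
through the change of variables $x_2=f-d/2+m\int_0^y(\rho u_1)^{-1}$.

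\begin{lemma}\label{lemQ}
One has $Q=\nabla_vH$ for a smooth function $H(x,y,v)$. When $x-x_-$ and $v_2$ both change sign, $Q_1$ is unchanged
and $Q_2$ changes sign. As $\tau\to0$,
$$
Q\to Q^0=\Big(\frac12(\omega+v_1)^2,\,v_2\Big),\qquad\tau^{-1}S\to\omega+v_1
$$
with all derivatives, uniformly for bounded $(x,y,v,\lambda)$.
\end{lemma}

\Proof
Regard $q$ as a function of $(P,\mathscr B)$, so that $\partial_Pq=-1/(\rho q)$, and let $\varsigma=u_2/u_1$.
The derivatives of $q\sqrt{1+\varsigma^2}$ in $-P$ and $\varsigma$ are $1/(\rho u_1)$ and $u_2$.
This gives $\partial_{v_2}Q_1=\partial_{v_1}Q_2$ and the parity. At $(P_*,1/(\gamma-1))$ one has $S=0$,
$\partial_PS=-(\gamma+1)/(\rho_*c_*^2)$ and $\partial_{\mathscr B}S=2/c_*^2$, which gives the limit of $S/\tau$.
Since $\partial_P(1/(\rho q))=-S/(\rho^2q^3)$, the difference $1/(\rho q)-1/j$ is $S^2$ times a smooth function
whose value at that point is $1/(2(\gamma+1)\rho_*c_*)$. As $m\to\rho_*c_*$ and $\varsigma^2=O(\tau^3)$, the limit of $Q$ follows.
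\Qed

\subsection{Main results}

In case (I) the flows are irrotational and the center line is a parabola. In case (II) the nozzle is symmetric,
$f=0$, and $\mathscr B(1-y)=\mathscr B(y)$. The first theorem concerns nonuniqueness.

\begin{theorem}\label{thm1}
Let $\gamma>1$ and $\varepsilon>0$, and let $N$ and $r$ be positive integers. In each of the cases {\rm(I)} and {\rm(II)}
there exist an interval $[l_-,l_+]$, a de Laval nozzle $(f,d)$ and a function $\mathscr B$ with
$$
\|f\|_{C^3}+\|d-1\|_{C^3}+\|\mathscr B-1/(\gamma-1)\|_{C^r}<\varepsilon,
$$
such that every nozzle in a neighborhood of $(f,d)$ in $\mathscr N$ carries $N$ flows of Meyer type which
belong to $C^r(\overline\Omega)$, satisfy \eqref{inflow}, and have pairwise different mass fluxes. Furthermore,

{\rm(i)} in case {\rm(I)}, $\mathscr B\equiv1/(\gamma-1)$ and all sonic points of these flows are nonexceptional;

{\rm(ii)} in case {\rm(II)}, these flows are symmetric whenever the center line is the $x_1$-axis.
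\end{theorem}

The second theorem concerns instability. Flows in two nozzles over the same interval are compared by means of
the map which preserves $x_1$ and is affine and increasing in $x_2$.

\begin{theorem}\label{thm2}
Let $\gamma>1$ and let $r$ be a positive integer. In each of the cases {\rm(I)} and {\rm(II)} there exist a de Laval nozzle $(f,d)$,
a function $\mathscr B$, a $C^r(\overline\Omega)$ flow $(\rho,u)$ of Meyer type satisfying \eqref{inflow},
a function $\hat b\ge0$ in $C_0^\infty((l_0,l_+))$ and a number $\delta>0$ with the following property.
For $0<\varepsilon<\delta$, the nozzle $(f,d+\varepsilon\hat b)$ carries no flow, of any mass flux, which satisfies
\eqref{inflow} and is within $\delta$ of $(\rho,u)$ in the $C^0$ norm.
\end{theorem}

\begin{remark}
As in \cite{WX}, the nozzles are short and the flows are close to the sonic state. The differences between the mass
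fluxes are small, of order $\tau^2\mu^4$. We do not know whether the theorems hold for flows which are both
irrotational and symmetric, and we do not study which of the $N$ flows are stable in time.
\end{remark}

\section{Long waves and approximate flows}

In this section we construct a family of solutions to \eqref{kdv0} and turn it into approximate solutions
of \eqref{p1}--\eqref{p4}. From now on $N\ge3$ and $k=r+3$ are fixed.

\subsection{Solutions far from the throat}

\begin{lemma}\label{lemfar}
For small $\lambda$ and $\nu$, the equation $U''=U^2-z^2-\lambda$ has solutions $U^-(z;\lambda)$ on $z\le-1$ and
$U^+(z;\lambda,\nu)$ on $z\ge1$, smooth in the parameters, such that $\partial_\nu U^+(z;0,0)=\Ai(2^{1/3}z)$ and
\begin{align}\label{far}
|\partial_z^i(U^\pm-z)|\le C(|\lambda|+|\nu|)|z|^{-1-i},\qquad0\le i\le k+5.
\end{align}
No nonzero solution of $Y''=2U^-Y$ is square integrable near $-\infty$.
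\end{lemma}

\Proof
Let $n=2k+11$. Comparing powers of $z$ determines $\Pi=\sum_{i=1}^nc_i(\lambda)z^{-i}$, with polynomials $c_i$ vanishing
at $0$, such that $\Pi''-2z\Pi-\Pi^2+\lambda=O(|\lambda||z|^{-n})$. For $U=z+\Pi+\tilde U$ the equation reads
$$
\tilde U''-2z\tilde U=2\Pi\tilde U+\tilde U^2+O(|\lambda||z|^{-n}).
$$
On $z\le-1$ the solutions of $Y''=2zY$ are $O(|z|^{-1/4})$ and their derivatives are $O(|z|^{1/4})$. We invert the left
side by integrating from $-\infty$; the kernel and its $z$-derivative are bounded. On $z\ge1$ we use the Green kernel
formed from $\Ai$ and ${\rm Bi}$, which together with its $z$-derivative is $O(e^{-|z-z'|})$, and add $\nu\Ai(2^{1/3}z)$.
In both cases the implicit function theorem applies in the norm $\sup|z|^{n-1}(|\tilde U|+|\tilde U'|)$.
Differentiating the equation gives $|\tilde U^{(i)}|\le C(|\lambda|+|\nu|)|z|^{i-n}$ for $i\ge1$, and \eqref{far} follows.

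Write a solution of $Y''=2U^-Y$ by variation of constants in terms of the Airy functions. Since $U^--z=O(|z|^{-1})$,
the coefficient vector ${\bf c}$ satisfies $|{\bf c}'|\le C|z|^{-3/2}|{\bf c}|$. If $Y\not\equiv0$, it therefore has a nonzero
limit at $-\infty$. Then $Y$ oscillates with amplitude comparable to $|z|^{-1/4}$ and is not square integrable.
\Qed

\subsection{An oscillating branch of solutions}

Fix $b\in C_0^\infty((1,2))$ with $b\ge0$ and $b\not\equiv0$, and consider
\begin{align}\label{kdv}
U''=U^2-G(X)-tb(X)-\lambda,\qquad X\in\mathbb R.
\end{align}

\begin{proposition}\label{propode}
There exist $G\in C^\infty(\mathbb R)$, numbers $\lambda_0<\cdots<\lambda_N$, $t_*$ and $\delta_0>0$, and for each
$\lambda\in\Lambda=[\lambda_0,\lambda_N]$ a solution $U_\lambda$ of \eqref{kdv} with $t=t_0(\lambda)$, such that $t_0(\lambda)$ and
$U_\lambda(X)$ are continuous in $(\lambda,X)$ and the following hold.

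{\rm(i)} $G=X^2$ near $0$, and $G''=2$ for large $|X|$. If ${\rm dist}(t,t_0(\Lambda))\le\delta_0$, then
$(G+tb)'\le0$ for $X<0$ and $(G+tb)'>0$ for $X>0$.

{\rm(ii)} $|U_\lambda-X|\le C$, and $|\partial_X^i(U_\lambda-X)|\le C(1+|X|)^{-1-i}$ for $1\le i\le k+5$.

{\rm(iii)} If $Y\in L^2(\mathbb R)$ and $s\in\mathbb R$ satisfy $Y''=2U_\lambda Y-sb$, then $Y=0$ and $s=0$.

{\rm(iv)} $(-1)^i(t_0(\lambda_i)-t_*)\ge\delta_0$ for $0\le i\le N$.
\end{proposition}

\Proof
Take a smooth nondecreasing $\phi$ with $\phi=0$ on $(-\infty,0]$, $\phi=1$ on $[1,\infty)$, which is positive on $(0,1)$ and convex
near $0$. Then $\phi''\ge-C_\phi\phi$ for some $C_\phi>0$. For $L>0$ let $X_1=-C_\phi-2$ and $X_0=X_1-L$, and define
$$
\bar U'=\phi(X-X_1)+\phi(X_0-X),\quad\bar U(0)=0,\qquad\bar G=\bar U^2-\bar U''.
$$
For $X\ge X_1+1$ one has $\bar U=X$ and $\bar G=X^2$. For $X\le X_1+1$ one has
$\bar G'\le(2\bar U+C_\phi)\bar U'\le0$. On $[X_0,X_1]$, $\bar U$ equals a constant $-a<0$. Set
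$G=\bar G+\epsilon b_0(X-X_0)$, where $b_0\in C_0^\infty((-3,-2))$. Then (i) holds when $\epsilon$, $t_0$ and $\delta_0$ are small.
We solve \eqref{kdv} on three intervals, matching $(U,U')$ near ${\bf z}_0=(-a,0)$. The length $L$ enters only at the end.

On $X\le X_0-3$ take $U=U^-(\bar U(X);\lambda)$ and continue it up to $X_0$. Let ${\bf z}^-(\lambda,\epsilon)$ be the value of
$(U,U')$ there. Then ${\bf z}^-(0,0)={\bf z}_0$. Choose $b_0$ so that $b_0(X-X_0)$ is not orthogonal to all solutions of
$Y''=2\bar UY$. By variation of constants, $\partial_\epsilon{\bf z}^-(0,0)\ne0$.

On $X\ge2$ take $U=U^+(X;\lambda,\nu)$ and continue it back to $X_1$, where $(U,U')={\bf z}^+(\nu,t,\lambda)$.
For small parameters $U>0$ on $[1,\infty)$. For such $U$ we note that
\begin{align}\label{convex}
Y''=2UY-sb,\quad Y(1)=Y'(1)=0,\quad Y\in L^2((1,\infty))\quad\Longrightarrow\quad s=0,\ Y=0.
\end{align}
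Indeed, if $s\ne0$, then $-Y/s$ is nonnegative and convex on $[1,\infty)$, with slope at least $\int b$ for $X\ge2$.
By \eqref{convex}, $\partial{\bf z}^+/\partial(\nu,t)$ is invertible at the origin. Hence each ${\bf z}$ near ${\bf z}_0$
is attained for $t=\mathcal T({\bf z},\lambda)$ and a suitable $\nu$, where $\mathcal T$ is smooth and
$\nabla_{\bf z}\mathcal T\ne0$.

On $[X_0,X_1]$ the equation is $U''=U^2-a^2-\lambda$. It has a center at $U=-\sqrt{a^2+\lambda}$, and the period of the
nearby orbits is a smooth function $T(E,\lambda)$ of $\lambda$ and of the energy $E\ge0$ above the center, with
$T(0,\lambda)=2\pi(4a^2+4\lambda)^{-1/4}$. The energy $E(\lambda,\epsilon)$ of ${\bf z}^-(\lambda,\epsilon)$ has a
minimum at $(0,0)$, so its gradient vanishes there. Fix a small $\epsilon\ne0$. Then
$T_\lambda=T(E(\lambda,\epsilon),\lambda)$ is strictly decreasing for $\lambda$ near $0$.

Let ${\bf z}(\vartheta,\lambda)$ be the point reached from ${\bf z}^-(\lambda,\epsilon)$ after the time $\vartheta T_\lambda$.
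It has period $1$ in $\vartheta$, and ${\bf z}(\cdot,0)$ is a small closed curve around ${\bf z}_0$.
The function $\mathcal T(\cdot,0)$ is not constant on this curve, for otherwise it would have a critical point inside.
So there are $\vartheta_\pm$, $t_*$ and a small $\delta_0>0$ such that
$$
\pm\big(\mathcal T({\bf z}(\vartheta_\pm,\lambda),\lambda)-t_*\big)\ge\delta_0
$$
for all $\lambda$ in an interval around $0$ which does not depend on $L$. The three pieces fit together for
$$
t_0(\lambda)=\mathcal T\big({\bf z}(L/T_\lambda,\lambda),\lambda\big).
$$
Fix $L$ so large that $L/T_\lambda$ increases by more than $N+2$ on that interval. This gives (iv).
Finally, (ii) follows from \eqref{far}. In (iii), Lemma \ref{lemfar} shows that $Y=0$ near $-\infty$, hence for $X\le1$,
and \eqref{convex} applies.
\Qed

\subsection{Approximate flows}

Below $\mu$ is small, and constants are independent of $\mu$ and of $\lambda\in\Lambda$ unless otherwise stated. Put
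$$
X=\mu x,\quad\xi=\mu^3x,\quad\ell=\max|\omega|+2,\quad x_-=-(\ell+3)\mu^{-3},\quad x_+=\ell\mu^{-3},
$$
$$
D_R=D\cap\{|X|<R\},\qquad\Din=D\cap\{\xi<-\ell-1\}.
$$
The norm of $H^i(D)$ is denoted by $\|\cdot\|_i$, and $\|\cdot\|=\|\cdot\|_0$. A set as a subscript indicates the $L^2$ norm on that set.
The constants in the Sobolev, product and interpolation inequalities do not depend on the length of $D$.

Let $\chi$ be smooth and nondecreasing, constant near $-\ell-3$, with $\chi(\xi)=\xi$ for $\xi\ge-\ell-2$. Define
$$
w(x)=\mu^2U_\lambda\big(\mu^{-2}\chi(\xi)\big),\qquad h_t(x)=\frac{\mu^4}2(G+tb)\big(\mu^{-2}\chi(\xi)\big),
$$
and, with $\bar h=h_{t_0(\lambda)}$,
$$
\bar v_2=\omega_1w'+\Big(y-\frac12\Big)\bar h'+\omega_3w''',\qquad
\bar v_1=w+\int_0^y\partial_x\bar v_2\,dy,\qquad K=\omega+\bar v_1.
$$
Then $\partial_x\bar v_2=\partial_y\bar v_1$, and $\bar v_2=(y-\frac12)\bar h'$ on the walls. Near $x_-$, $\bar v_1$ is constant and $\bar v_2=0$.

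\begin{lemma}\label{lemapp}
There is $R_0>2$ such that
\begin{align}
\label{K1}&\|K\|_{C^{k+1}}+\mu^{-3}\|K_x\|_{C^k}\le C,\qquad K\le-1\ \mbox{ for }\xi\le-\ell,\qquad K\ge1\ \mbox{ at }x=x_+,\\
\label{K2}&K=\omega+\mu^2U_\lambda(X)+O(\mu^4)\ \mbox{ in }C^1(D\setminus\Din),\qquad
K_x\ge\mu^3/2\ \mbox{ outside }D_{R_0}\cup\Din.
\end{align}
Moreover, there is a function $\mathcal E$ with $\|\mathcal E_x\|_k\le C\mu^{13/2}$ and $|\mathcal E(0,y)|\le C\mu^6$ such that
\begin{align}\label{res}
KK_x-\partial_y\bar v_2=\mathcal E_x,\qquad
\int_0^1\Big(\frac{K^2}2-\mathcal E\Big)dy=\bar h+\frac12\int_0^1\omega^2dy+\frac12\mu^4\lambda.
\end{align}
\end{lemma}

\Proof
One has $K=\omega+w+\omega_2w''+\varrho$, where $\varrho=\frac12(y^2-y)\bar h''+w''''\int_0^y\omega_3$.
By \eqref{omega}, the identities \eqref{res} hold with
$$
\mathcal E=\frac12\big(w^2-w''-2\bar h-\mu^4\lambda\big)+\omega\varrho+w(\omega_2w''+\varrho)+\frac12(\omega_2w''+\varrho)^2.
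$$
For $\xi\ge-\ell-2$, the first bracket vanishes by \eqref{kdv}. There $w^{(i)}=\mu^{2+i}U_\lambda^{(i)}(X)$ and
$\bar h''=O(\mu^6)$, while the higher derivatives of $\bar h$ are $O(\mu^7)$ and vanish for large $|X|$.
By Proposition \ref{propode} (ii), $\mathcal E_x$ and its derivatives up to order $k$ are thus
$O(\mu^7(1+|X|)^{-2}+\mu^9)$. For $\xi\le-\ell-2$, the same bounds on $U_\lambda$ show that $w$ and $\bar h$ have bounded
derivatives in $\xi$. The first bracket equals $\mu^4U_\lambda''(\mu^{-2}\chi)-w''$, so $\mathcal E_x$ and its derivatives are $O(\mu^9)$.
Integration gives $\|\mathcal E_x\|_k\le C(\mu^{13/2}+\mu^{15/2})$. The remaining assertions follow from the formula for $K$, since
$w=\chi(\xi)+O(\mu^2)$, $K_x=w'+O(\mu^5)$, and $U_\lambda'\to1$ as $|X|\to\infty$.
\Qed

\section{The linearized problem of mixed type}

In this section $V=(p,\theta)$, $\bar A={\rm diag}(K,1)$ and ${\bf b}=(\frac12\mu^{7/2}b'(X),0)$, so that $\|{\bf b}\|_k\le C\mu^3$.
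In order to treat also the difference of two nonlinear solutions, we begin with the system
\begin{align}\label{sys}
\partial_xn-JV_y=F\ \mbox{ in }D,\qquad\theta=0\ \mbox{ for }y=0,1,\qquad n=\nabla_V\mathcal H(x,y,V).
\end{align}
Here $\mathcal H=\frac12V\cdot\bar AV+\mathcal R$, and it is assumed that at $V=V(x,y)$
\begin{align}\label{flux}
|\nabla_V\mathcal R|\le\mu^{13/4}|V|,\qquad|\mathcal R|+|\mathcal R_x|+|\mathcal R_y|\le\mu^{13/4}|V|^2.
\end{align}
Subscripts on $\mathcal H$ and $\mathcal R$ denote derivatives at fixed $V$. Either $\mathcal H$, $\nabla_V\mathcal H$ and $V$ are $C^1$,
or $\mathcal H$ is quadratic in $V$ with $C^1$ coefficients and $V\in H^1(D)$. We set
$$
e=V\cdot n-\mathcal H,\qquad M(x)=\int_0^1n_1dy,\qquad Z(x)=-2\int_0^1\omega_2n_1dy.
$$
Then $e=\frac12(Kp^2+\theta^2)+O(\mu^{13/4})|V|^2$, and the first equation of \eqref{sys} gives
\begin{align}\label{MZ}
M'=\int_0^1F_1dy,\qquad Z'=2\int_0^1(\omega_1\theta-\omega_2F_1)dy.
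\end{align}

\subsection{Three identities and their consequences}

Multiplying \eqref{sys} by $g(x)V$, where $g(x_-)=0$, one gets
\begin{align}\label{id1}
\iint(g\mathcal H_x-g'e)+g(x_+)\int_0^1e(x_+,y)dy=\iint gV\cdot F.
\end{align}
Multiplying it by $\zeta^2(x)\eta(y)Jn$, where $\zeta(x_\pm)=0$ and $\eta(0)=\eta(1)=0$, one gets
\begin{align}\label{id2}
\iint\zeta^2(\eta'\mathcal H+\eta\mathcal H_y)=\iint\eta\big((\zeta^2)'n_1n_2+\zeta^2Jn\cdot F\big).
\end{align}
For the third identity let $\varpi(y)$ be smooth with integral $1$. Write $\langle p\rangle=\int_0^1\varpi p\,dy$,
$\mathcal Ip=\int_0^yp-\langle\int_0^yp\rangle$ and $\varphi=\mathcal In_2$. Then $\varphi_y=n_2$, and
$\varphi_x=p-\langle p\rangle+\mathcal IF_2$ by the second equation. Multiplying the first equation by $\zeta^2(x)\alpha(y)\varphi$ gives
\begin{align}\label{id3}
\iint\zeta^2\big(\theta(\alpha\varphi)_y-\alpha n_1(p-\langle p\rangle)\big)
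=\iint\alpha\big((\zeta^2)'n_1\varphi+\zeta^2\varphi F_1+\zeta^2n_1\mathcal IF_2\big),
\end{align}
provided that $\zeta n_2=0$ at $x=x_\pm$.

The first lemma says that near the throat $V$ is close to the slowly varying function $(Z,0)$.

\begin{lemma}\label{lemslow}
Fix $R>0$ and let $I=\|V\|+\mu^{-3}\|F\|+\mu^{-2}\|M\|_{D_{R+1}}$. For small $\mu$,
$$
\|\theta\|_{D_R}+\|p-Z\|_{D_R}+\|Z'\|_{D_R}\le C_R\,\mu I.
$$
\end{lemma}

\Proof
Let $\zeta$ be a cutoff function of $X$ which equals $1$ for $|X|\le R$ and is supported in $|X|<R+1$. On its support
$K=\omega+O(\mu^2)$ in $C^1$. Let $\eta=y(1-y)\omega'$. Since $(\eta\omega)'>0$ at the zeros of $\omega$, there is $C_*>0$ with
$C_*\omega^2+(\eta\omega)'>0$ on $[0,1]$. Take for $\varpi$ the multiple of $C_*\omega^2+2(\eta\omega)'$ with integral $1$.

Use \eqref{id1} with $g=\mu\int_x^{x_+}\zeta^2dx$, multiplied by a function of $\xi$ which vanishes near the inlet and equals $1$
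outside $\Din$. Then $g$ is bounded and $-g'=\mu\zeta^2+O(\mu^3)$. Since $|\mathcal H_x|\le C\mu^3|V|^2$, it follows that
\begin{align}\label{s1}
\iint\zeta^2(\theta^2+\omega p^2)=O(\mu^2I^2).
\end{align}
Next use \eqref{id3} with $\alpha=1$. The term containing $\langle p\rangle$ is $\int\zeta^2M\langle p\rangle dx=O(\mu^2I^2)$, and
$\|\zeta\varphi\|\le C\|\zeta n_2\|\le C(\|\zeta\theta\|+\mu^3I)$. Hence
\begin{align}\label{s2}
\iint\zeta^2(\theta^2-\omega p^2)=O(\mu I\|\zeta\theta\|+\mu^2I^2).
\end{align}
Adding \eqref{s1} and \eqref{s2} yields $\|\zeta\theta\|\le C\mu I$. Now \eqref{id3} with $\alpha=\omega$, and \eqref{id2}, give
$$
\iint\zeta^2\omega^2p(p-\langle p\rangle)=O(\mu^2I^2),\qquad\iint\zeta^2(\eta\omega)'p^2=O(\mu^2I^2).
$$
By the choice of $\varpi$,
$$
\int_0^1\big(C_*\omega^2p(p-\langle p\rangle)+(\eta\omega)'p^2\big)dy=\int_0^1\big(C_*\omega^2+(\eta\omega)'\big)(p-\langle p\rangle)^2dy.
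$$
Therefore $\|\zeta(p-\langle p\rangle)\|\le C\mu I$. By \eqref{omega} this implies $\|\zeta(Z-\langle p\rangle)\|\le C\mu I$.
The bound for $Z'$ follows from \eqref{MZ}.
\Qed

Away from the throat and the inlet, the acceleration controls the solution.

\begin{lemma}\label{lemacc}
There is a fixed smooth function $g\ge0$ of $\xi$, vanishing near the inlet, such that
$$
C^{-1}\|V\|^2\le C\|V\|^2_{D_{R_0}\cup\Din}+\mu^{-3}\iint gV\cdot F.
$$
\end{lemma}

\Proof
Take $g=\exp(-\delta_1\xi)$ outside $\Din$, where $\delta_1>0$ and $\delta_1|K|\le1/4$. There
$$
g\mathcal H_x-g'e=\frac g2\big((K_x+\delta_1\mu^3K)p^2+\delta_1\mu^3\theta^2\big)+O(\mu^{13/4})|V|^2.
$$
By \eqref{K2}, this is at least $C^{-1}\mu^3|V|^2$ outside $D_{R_0}\cup\Din$. The left side is $O(\mu^3)|V|^2$ everywhere,
and $e\ge0$ at $x_+$ by \eqref{K1}. The lemma follows from \eqref{id1}.
\Qed

\subsection{The basic estimate}

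\begin{proposition}\label{propL2}
Let $V$ solve \eqref{sys}, with $F+s{\bf b}$ in place of $F$, under the assumption \eqref{flux}.
Assume that $n_2=0$ at $x=x_-$. For small $\mu$,
$$
\|V\|+|s|\le C\big(\mu^{-3}\|F\|+\mu^{-5/2}|M(0)|\big).
$$
\end{proposition}

\Proof
Suppose not. The assumptions are preserved if $V$ is divided by a positive constant and $\mathcal H$ is rescaled accordingly.
So there is a sequence with $\mu\to0$, $\lambda\to\lambda_\infty$, $s\to s_\infty$ and
$$
\|V\|+|s|=1,\qquad\|F\|=o(\mu^3),\qquad M(0)=o(\mu^{5/2}).
$$
It follows from \eqref{MZ} that
\begin{align}\label{Mest}
\Big|M(x)-\frac12\mu^{5/2}sb(X)\Big|\le o(\mu^{5/2})(1+|X|^{1/2}).
\end{align}
Hence the quantity $I$ in Lemma \ref{lemslow} is bounded for each $R$. By that lemma, $\mu^{-1/2}Z(X/\mu)$ is bounded in
$H^1_{\rm loc}(\mathbb R)$. Along a subsequence it converges locally uniformly to a function $Y$, and
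$\mu^{-1/2}V(X/\mu,y)\to(Y(X),0)$ in $L^2((-R,R)\times(0,1))$ for each $R$. In particular $\|Y\|_{L^2(\mathbb R)}\le1$.

We derive the equation of $Y$, measuring errors in $L^2(D_R)$. By \eqref{K2} and Lemma \ref{lemslow},
$$
M=\int_0^1\omega p\,dy+\mu^2U_\lambda Z+O(\mu^3).
$$
The second equation of \eqref{sys} and \eqref{MZ} give
$$
\int_0^1\omega p\,dy=-\int_0^1\omega_1p_ydy=-\frac d{dx}\int_0^1\omega_1n_2dy+O(\mu^3),\qquad
\int_0^1\omega_1n_2dy=\frac12Z'+O(\mu^3).
$$
Divide by $\mu^{5/2}$, pass to the variable $X$ and use \eqref{Mest}. In the limit,
$\frac12s_\infty b=-\frac12Y''+U_{\lambda_\infty}Y$ in the sense of distributions.
Proposition \ref{propode} (iii) shows that $Y=0$ and $s_\infty=0$. Thus $s\to0$ and $\|V\|_{D_{R_0}}\to0$.

Next use \eqref{id3} with $\alpha=1$ and with a function $\zeta$ of $\xi$ which equals $1$ on $\Din$ and vanishes for $\xi\ge-\ell$.
On its support $\theta n_2-n_1p\ge|V|^2/2$ by \eqref{K1}, and $M=o(\mu^{3/2})$ by \eqref{Mest}. Therefore
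$$
\|\zeta V\|^2\le C\|\zeta M\|+C\mu^3\to0.
$$
Since $\|F+s{\bf b}\|=o(\mu^3)$, Lemma \ref{lemacc} now gives $\|V\|\to0$, a contradiction.
\Qed

\subsection{Estimates of higher order}

A function in $H^k(D)$ is called even (odd) if its even (odd) extension across $x=x_-$ is of class $H^k$. Let
\begin{align*}
\mathscr X&=\{V\in H^k(D)^2:\ p\mbox{ is even},\ \theta\mbox{ is odd},\ \theta=0\mbox{ for }y=0,1\},\\
\mathscr Y&=\{F\in H^k(D)^2:\ F_1\mbox{ is odd},\ F_2\mbox{ is even}\}.
\end{align*}
Let $A$ be a symmetric matrix with even diagonal entries and odd off-diagonal entries such that
\begin{align}\label{A}
\|A-\bar A\|_k<\mu^{10/3},
\end{align}
and define
$$
\mathcal LV=AV_x+\bar A_xV-JV_y.
$$
For small $\mu$, $\mathcal H=\frac12V\cdot AV$ satisfies \eqref{flux}.

We shall also use $L^2$ weak solutions, defined by test functions which have compact support in $x$ and whose second
component vanishes on the walls. Mollify such a solution in $x$, with a kernel that uses only values to the left of $x$.
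By the commutator lemma of Friedrichs \cite{Fri}, the mollified function solves the same system, with a right side converging in $L^2$.
Away from the left end it is of class $H^1$ up to the outlet, and its second component vanishes on the walls.
The multipliers in Lemmas \ref{lemslow} and \ref{lemacc} vanish near the inlet. So these lemmas hold for weak solutions with $n=AV$.

Let $D^*$ be the union of $D\cap\{\xi<-\ell\}$, the inlet, and the reflection of that region across the inlet. The system is elliptic there.
If $V$ is a weak solution of $AV_x-JV_y=F$ in $D^*$ and $\zeta$ is a cutoff function of $\xi$ supported away from the ends of $D^*$, then
\begin{align}\label{ell}
\|\zeta V\|_{H^1(D^*)}\le C\big(\|V\|_{{\rm supp}\,\zeta}+\|F\|_{{\rm supp}\,\zeta}\big).
\end{align}
To see this, one may assume that $V$ is mollified and compactly supported in $x$. Multiply the system by $(-p_x,\theta_x)$.
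The terms with $A_{12}$ cancel, the integral of $\theta_yp_x-p_y\theta_x$ vanishes, and what remains is
$-A_{11}p_x^2+A_{22}\theta_x^2\ge|V_x|^2/2$. The system then gives $V_y$.

The following estimate allows a damping term, which will be needed for the existence proof.

\begin{lemma}\label{lemhigh}
Fix $C_0>0$. Let $\beta(x)$ be smooth, vanish near $x_-$ and satisfy $0\le\beta\le C_0\mu^3$. If $\mu$ is small,
$V\in\mathscr X$ and $F=(\mathcal L+\beta)V\in\mathscr Y$, then
$$
\|V\|_k\le C\mu^{-3}\|F\|_k+C_\beta\|V\|.
$$
The smallness of $\mu$ depends on $\beta$ only through $C_0$. For $\beta=0$, the constant $C_\beta$ is independent of $\mu$.
\end{lemma}

\Proof
Put $W=\partial_x^kV$ and $\mathcal K=\mu^{-3}\|F\|_k+C_\beta\|V\|_{k-1}+\mu^{1/4}\|V\|_k$, with $C_\beta\ge1$ large enough to cover the derivatives of $\beta$.
We use \eqref{K1}, \eqref{A} and the inequality
$\|\partial_x^k(aV_x)-a\partial_x^{k+1}V\|\le C\|a\|_k\|V\|_k$. Differentiating the system $k-1$ and $k$ times in $x$ gives
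\begin{align}
\label{h1}AW-J\partial_x^{k-1}V_y&=F',\\
\label{h2}(AW)_x-JW_y&=-(k\bar A_x+\beta)W+F'',
\end{align}
where $\|F'\|+\|F''\|\le C\mu^3\mathcal K$.

Let $M$ and $Z$ be formed with $n=AW$. Integrating the first equation of \eqref{h1} against $1$ and against $\omega_2$ shows that
$\|M\|\le C\mu^3\mathcal K$ and $\|Z\|\le C\mathcal K$. So Lemma \ref{lemslow}, applied to \eqref{h2}, yields
$$
\|W\|_{D_{R_0}}\le C\mathcal K+C\mu(\|W\|+\mathcal K)\le C\mathcal K.
$$
By \eqref{h1} and \eqref{ell} for $\partial_x^{k-1}V$, also $\|W\|_{\Din}\le C\mathcal K$. Outside these two sets
$k\bar A_x+\beta\ge0$. Hence Lemma \ref{lemacc} gives $\|W\|^2\le C\mathcal K^2+C\mathcal K\|W\|$, that is, $\|W\|\le C\mathcal K$.
The other derivatives of order $k$ are obtained one after another from $V_y=J(AV_x+\bar A_xV+\beta V-F)$. Thus $\|V\|_k\le C\mathcal K$.
It remains to absorb $\mu^{1/4}\|V\|_k$ and to interpolate $\|V\|_{k-1}$ between $\|V\|_k$ and $\|V\|$.
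\Qed

\subsection{Solvability of the linearized problem}

\begin{lemma}\label{lemdamp}
Assume that $A$ is smooth, also after reflection. There are $C_0$, independent of $\mu$ and $A$, and a function $\beta$ as in Lemma \ref{lemhigh},
such that $(\mathcal L+\beta)V=F$ has a solution $V\in\mathscr X$ for each $F\in\mathscr Y$.
\end{lemma}

\Proof
Choose $C_0$ so that $\beta_0=C_0\mu^3\ge4(k+2)(\|A_x\|_{L^\infty}+\|\bar A_x\|_{L^\infty})$.
Let $\Phi$ be smooth with $\Phi_2=0$ on the walls, $\Phi_1=0$ at $x_-$ and $\Phi=0$ at $x_+$. For the formal adjoint,
$$
\iint\Phi\cdot(\mathcal L+\beta_0)^*\Phi=\iint\Phi\cdot\Big(\beta_0+\bar A_x-\frac12A_x\Big)\Phi
+\frac12\int_0^1A_{22}\Phi_2^2\Big|_{x=x_-}dy\ge\frac{\beta_0}2\|\Phi\|^2.
$$
The Riesz theorem gives a bounded operator $\mathcal S$ on $L^2$ such that $V=\mathcal SF$ satisfies
$\iint V\cdot(\mathcal L+\beta_0)^*\Phi=\iint F\cdot\Phi$ for all such $\Phi$.
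Extend $p$ evenly and $\theta$ oddly, and extend $F-\beta_0V$ with the opposite parities. Splitting test functions into even and odd parts
shows that $V$ becomes a weak solution in $D^*$. By \eqref{ell}, $\mathcal S$ is bounded into $H^1(\Din)$.

Let $0\le\beta\le\beta_0$ vanish near $x_-$ and equal $\beta_0$ for $x\ge x_-+\delta$. Then $(\beta_0-\beta)\mathcal S$ has norm
$O(\delta^{1/2})$ on $L^2$. For small $\delta$, a Neumann series gives a weak solution of $(\mathcal L+\beta)V=F$, which again
extends to $D^*$, with $\beta$ extended oddly. If $F\in\mathscr Y$, repeated use of \eqref{ell} shows that $V$ is of class $H^{k+1}$ in $D^*$
away from its ends.

After multiplying by a cutoff function, we may now assume that $V$ vanishes near $x_-$ and that $(\mathcal L+\beta_0)V\in H^k$.
Suppose that $V,\ldots,W=\partial_x^iV$ are in $L^2$ for some $i<k$. Then $(\mathcal L+\beta_0+iA_x)W$ and its $x$-derivative are in $L^2$.
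Let $R_\epsilon=(1+\epsilon\partial_x)^{-1}$ be the convolution with $\epsilon^{-1}\exp(-x/\epsilon)1_{x>0}$, and let
$W_\epsilon=\partial_xR_\epsilon W\in L^2$. Since $[\partial_xR_\epsilon,A]=R_\epsilon A_xR_\epsilon$,
$$
(\mathcal L+\beta_0+iA_x)W_\epsilon=-R_\epsilon(A_xW_\epsilon)+F_\epsilon
$$
with $\|F_\epsilon\|$ bounded as $\epsilon\to0$. Multiply by $W_\epsilon$, after mollification. As $A>0$ at $x_+$, one gets
$\frac12\beta_0\|W_\epsilon\|\le\|A_x\|_{L^\infty}\|W_\epsilon\|+\|F_\epsilon\|$. Hence $\partial_x^{i+1}V\in L^2$.
Thus $\partial_x^kV\in L^2$, and the system gives the remaining derivatives.
\Qed

\begin{proposition}\label{proplin}
Let $\mu$ be small and let $A$ satisfy \eqref{A}. For $F\in\mathscr Y$ and $c\in\mathbb R$, the problem
\begin{align}\label{lin}
\mathcal LV=F+s{\bf b},\qquad\int_0^1(AV)_1(0,y)dy=c
\end{align}
has a unique solution $(V,s)\in\mathscr X\times\mathbb R$, and
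\begin{align}\label{linest}
\|V\|_k+|s|\le C\big(\mu^{-3}\|F\|_k+\mu^{-5/2}|c|\big).
\end{align}
\end{proposition}

\Proof
A solution satisfies $(AV)_x-JV_y=F+s{\bf b}+(A-\bar A)_xV$, and $(AV)_2=0$ at $x_-$ by parity.
Apply Proposition \ref{propL2}, absorb the last term, which is $O(\mu^{10/3})\|V\|$, and then apply Lemma \ref{lemhigh} with $\beta=0$.
This proves \eqref{linest} and the uniqueness.

By \eqref{linest} and weak compactness, it suffices to prove the existence for smooth $A$.
Take $\beta$ from Lemma \ref{lemdamp}. The operators $\mathcal L+\vartheta\beta$, $0\le\vartheta\le1$, form a continuous family of
bounded maps from $\{V\in\mathscr X:\mathcal LV\in\mathscr Y\}$, with the graph norm, to $\mathscr Y$.
By Lemma \ref{lemhigh} and the compactness of $H^k\subset L^2$, each has a finite-dimensional kernel and a closed range.
The index is constant along such a family (\cite[Chapter IV, \S5]{Kato}). It is nonnegative, because $\mathcal L+\beta$ is onto.
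Adding one scalar unknown and one scalar equation does not change the index.
So the operator defined by \eqref{lin} is injective and has nonnegative index. It is therefore onto.
\Qed

\section{Smooth transonic flows}

In this section we solve \eqref{p1}--\eqref{p4} for each $\lambda\in\Lambda$, with $h=h_t+\tilde h$ and with $t$ as an unknown.
Here $\tilde f$ and $\tilde h$ are given smooth functions whose derivatives of odd order vanish at $x_-$.
First $\mu$ is fixed, and then
$$
\epsilon_*=\tau+\|\tilde f\|_{C^{k+2}}+\|\tilde h\|_{C^{k+2}}
$$
is taken small. We write $o(1)$ for quantities which tend to $0$ with $\epsilon_*$ for fixed $\mu$, uniformly in $\lambda$.

\subsection{Existence of flows with a given mass flux}

Let ${\bf a}=(0,\frac12(y-\frac12)\mu^{7/2}b'(X))$, so that $J{\bf a}_y={\bf b}$ and $\|{\bf a}_x\|_k\le C\mu^4$. We look for
\begin{align}\label{ansatz}
v=\hat v+s{\bf a}+V,\qquad t=t_0(\lambda)+\mu^{-3/2}s,\qquad
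\hat v=\bar v+\big(0,\tilde f'+(y-\tfrac12)\tilde h'\big).
\end{align}
The conditions \eqref{p2} and \eqref{p3} hold whenever $V\in\mathscr X$.

\begin{proposition}\label{propex}
There is $C_1$ such that, if $\mu$ and then $\epsilon_*$ are small, the problem \eqref{p1}--\eqref{p4} has for each $\lambda\in\Lambda$
a solution \eqref{ansatz} with $(V,s)$ in
$$
\mathscr S=\{(V,s)\in\mathscr X\times\mathbb R:\ \|V\|_k+|s|\le C_1\mu^{7/2}\}.
$$
\end{proposition}

\Proof
The equations \eqref{p1} and \eqref{p4} take the form \eqref{lin} with
\begin{gather*}
A=\partial_vQ(x,y,v),\qquad F=\bar A_xV-Q_x(x,y,v)-A(\hat v_x+s{\bf a}_x)+J\hat v_y,\\
c=\int_0^1\big((AV)_1-Q_1\big)\Big|_{x=0}dy+h(0)+\frac12\int_0^1\omega^2dy+\frac12\mu^4\lambda.
\end{gather*}
These expressions contain no derivatives of $V$, and $A$ and $F$ have the required parities by Lemma \ref{lemQ}.
If $Q$ is replaced by $Q^0$ and $\tilde f=\tilde h=0$, then by \eqref{res} they reduce to
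$$
A=\bar A+{\rm diag}(p,0),\qquad F=-(\mathcal E_x,0)-s{\bf a}_x,\qquad c=\int_0^1\Big(\frac{p^2}2-\mathcal E\Big)\Big|_{x=0}dy.
$$
Hence, for $(V,s)\in\mathscr S$, Lemmas \ref{lemQ} and \ref{lemapp} give $\|A-\bar A\|_k\le C_1\mu^{7/2}+o(1)$ and
$$
\mu^{-3}\|F\|_k+\mu^{-5/2}|c|\le C\mu^{7/2}(1+C_1\mu+C_1^2\mu)+o(1).
$$
Map $(V,s)$ to the solution of \eqref{lin} with these $A$, $F$ and $c$. By Proposition \ref{proplin}, $\mathscr S$ is mapped into
itself if $C_1$ is large, then $\mu$ is small, and then $\epsilon_*$ is small. The set $\mathscr S$ is convex and compact in
$H^{k-1}\times\mathbb R$. The map is continuous in this topology, since every limit point of the images of a convergent sequence solves
the limiting linear problem, whose solution is unique. The Schauder theorem gives a fixed point.
\Qed

\subsection{Local uniqueness of flows with a given mass flux}

Only uniform closeness is needed in the following statement.

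\begin{proposition}\label{propun}
Let $\mu$ and then $\epsilon_*$ be small, and let $(v,t)$ be given by Proposition \ref{propex}. Let $(v',t')$, with $v'\in C^1(\overline D)$, solve
\eqref{p1}--\eqref{p4} for the same $\lambda$, $\tau$, $\tilde f$ and $\tilde h$. If
$$
\|v'-v\|_{L^\infty}+\mu^{3/2}|t'-t|\le\mu^{10/3},
$$
then $v'=v$ and $t'=t$.
\end{proposition}

\Proof
Set $s=\mu^{3/2}(t'-t)$, $v^0=v+s{\bf a}$ and $V=v'-v^0$. Then $\theta=0$ on the walls. Omitting the arguments $(x,y)$, let
$$
\mathcal H(V)=H(v^0+V)-H(v^0)-Q(v^0)\cdot V=\int_0^1(1-\vartheta)\,V\cdot\partial_vQ(v^0+\vartheta V)V\,d\vartheta,
$$
so that $n=Q(v')-Q(v^0)$. For bounded $V$,
$$
\partial_vQ(v^0+\vartheta V)-\bar A={\rm diag}(v_1-\bar v_1+\vartheta p,\,0)+o(1)
$$
together with the first derivatives in $(x,y)$ at fixed $V$. Since $\|v_1-\bar v_1\|_{C^1}\le C\mu^{7/2}$ and $|p|\le\mu^{10/3}$,
\eqref{flux} holds. Subtracting the two systems gives
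$$
\partial_xn-JV_y=s{\bf b}+F,\qquad F=-\partial_x\big(Q(v^0)-Q(v)\big),\qquad\|F\|\le(C\mu^4+o(1))|s|.
$$
At $x_-$ one has $n_2=0$ by \eqref{p3} and Lemma \ref{lemQ}. Also $M(0)=0$ by \eqref{p4}, because $b$ vanishes near $0$.
Proposition \ref{propL2} yields $\|V\|+|s|\le(C\mu+o(1))|s|$. Hence $s=0$ and $V=0$.
\Qed

In particular the solution in Proposition \ref{propex} is unique. We denote it by $(v_\lambda,t(\lambda))$.
By the uniqueness and the compactness of $\mathscr S$, it is a continuous function of $\lambda$ with values in
$C^1(\overline D)\times\mathbb R$. Moreover $v_\lambda\in H^k(D)\subset C^r(\overline D)$, and we may assume that
\begin{align}\label{tclose}
|t(\lambda)-t_0(\lambda)|\le C_1\mu^2<\delta_0.
\end{align}
In case (II) with $\tilde f=0$, both the problem and $\hat v$ are invariant under $(y,v_2)\mapsto(1-y,-v_2)$.
By Proposition \ref{propun}, so is $v_\lambda$.

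\subsection{Sonic curves}

\begin{lemma}\label{lemmeyer}
The flow given by $v_\lambda$ is of Meyer type. In case {\rm(I)} it has no exceptional points.
\end{lemma}

\Proof
By Lemma \ref{lemQ}, $S/\tau=K+O(\mu^{7/2})$ in $C^1(\overline D)$ when $\epsilon_*$ is small. So \eqref{K1} and \eqref{K2} show that
$S<0$ for $\xi\le-\ell$, that $S>0$ at $x_+$, and that $S_x>0$ outside $D_{R_0}\cup\Din$.
In $\overline{D_{R_0}}$ one has $S/\tau=\omega+O(\mu^2)$ in $C^1$, so the sonic set consists there of one graph over $x$ near each zero of $\omega$.
In $X\le-R_0$, a horizontal line contains exactly one sonic point if $S\ge0$ on it at $X=-R_0$, and none otherwise.
In $X\ge R_0$, it contains exactly one if $S\le0$ on it at $X=R_0$, and none otherwise.

In case (I), $\omega$ is increasing. The upstream piece joins the upper wall to the graph, and the downstream piece joins the graph to the
lower wall. In case (II), $\omega<0$ exactly on $(1/4,3/4)$. Two upstream pieces join the walls to the two graphs, and one downstream piece
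joins the graphs to each other. In both cases we get a single arc, on which $\nabla S\ne0$.

In case (I), $\partial_x(u_2/u_1)$ is a positive multiple of $\kappa+O(\mu^3)$, so the streamlines have nonzero curvature.
For an irrotational flow this means that the derivative of $q$ normal to the streamlines is nonzero. As $q$ is constant on the
sonic curve, the velocity is nowhere normal to that curve.
\Qed

\subsection{Nonuniqueness and instability}

Take
$$
\tilde h_0=\epsilon_1\big((x-x_-)^2-x_-^2\big)^2,
$$
and fix $\epsilon_1>0$ and $\tau>0$ so small that the results above apply to all $(\tilde f,\tilde h)$ near $(0,\tilde h_0)$.
The function $\tilde h_0'$ is negative on $(x_-,0)$ and positive for $x>0$, and its zeros $x_-$ and $0$ are simple.
By Proposition \ref{propode} (i), the data \eqref{data} with $\tilde f=0$ and $h=h_t+\tilde h_0$ satisfy \eqref{laval} with $l_0=0$
whenever ${\rm dist}(t,t_0(\Lambda))\le\delta_0$. Denote this de Laval nozzle by $\Omega_t$. It does not depend on $\lambda$.

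\vskip3mm
\noindent{\it Proof of Theorem \ref{thm1}.}\quad
We take the nozzle $\Omega_{t_*}$. By \eqref{data}, the sum of the three norms in the theorem is $O(\tau^{1/2})$ for fixed $\mu$,
and so is less than $\varepsilon$ for small $\tau$. Every nearby nozzle in $\mathscr N$ has the form \eqref{data} with
$h=h_{t_*}+\tilde h$ and $(\tilde f,\tilde h)$ near $(0,\tilde h_0)$. By \eqref{tclose} and Proposition \ref{propode} (iv), the continuous function
$t(\lambda)-t_*$ has a zero in each of the $N$ intervals $(\lambda_{i-1},\lambda_i)$. At each zero, $v_\lambda$ gives a flow in the
given nozzle which satisfies \eqref{inflow}. The mass fluxes are different by \eqref{mass}. The remaining assertions follow from
Lemma \ref{lemmeyer} and the symmetry noted after \eqref{tclose}.
\Qed

\noindent{\it Proof of Theorem \ref{thm2}.}\quad
Let $(\tilde f,\tilde h)=(0,\tilde h_0)$. Since $t(\lambda_2)>t_*>\max\{t(\lambda_1),t(\lambda_3)\}$, the function $t(\lambda)$ attains its maximum over
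$[\lambda_1,\lambda_3]$ at an interior point $\lambda^*$. Take the nozzle $\Omega_{t(\lambda^*)}$, the flow given by $v_{\lambda^*}$, and
$$
\hat b(x_1)=\frac{\tau^2\mu^4}{2(\gamma+1)}\,b(\mu\tau^{-1/2}x_1).
$$
Then $(f,d+\varepsilon\hat b)$ is the nozzle $\Omega_{t'}$ with $t'=t(\lambda^*)+\varepsilon$.

If the theorem were false, there would be a sequence $\varepsilon\to0^+$ and flows in these nozzles which satisfy \eqref{inflow} and
converge uniformly to the given flow. Their mass fluxes and stream functions then converge too.
So they correspond to $C^1$ solutions $v'$ of \eqref{p1}--\eqref{p4} with $\lambda'\to\lambda^*$ and $v'\to v_{\lambda^*}$ uniformly.
By continuity, $\|v'-v_{\lambda'}\|_{L^\infty}+|t'-t(\lambda')|\to0$. Proposition \ref{propun} shows that eventually
$$
t(\lambda^*)+\varepsilon=t(\lambda')\le t(\lambda^*),
$$
which is impossible.
\Qed

\end{document}
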